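\documentclass{amsart}

\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\la}{\langle\,}
\newcommand{\ra}{\,\rangle}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bF}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deforming the quaternion group algebra by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barnea and Ginosar proved that over any field $k$ of characteristic 2, the group algebra $kQ_8$
has a separable deformation whose simple components over an algebraic closure have the same
dimensions as those of $\C Q_8$. We give a short proof by gluing two deformations of
$k[C_2\times C_2]$. The argument also applies to all generalized quaternion 2-groups,
with no further assumption on $k$.
\end{abstract}

\maketitle

\section{Introduction}
J.D. Donald and F.J. Flanigan \cite{DF} proposed a modular substitute for Maschke's theorem.
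In its usual form, their conjecture says that for every finite group $G$ and every field $k$,
some deformation $[kG]_t$ of $kG$ is separable. Such a deformation is a {\it strong} solution
if, over an algebraic closure, its simple components have the same dimensions as those of $\C G$.

Known cases include groups with a cyclic Sylow $p$-subgroup, for $k$ algebraically closed of
characteristic $p$ \cite{S}, groups with a normal abelian Sylow $p$-subgroup \cite{GS},
dihedral 2-groups \cite{ES} and most finite reflection groups \cite{GGS}. The quaternion group
\begin{equation}\label{Q8}
Q_8=\la\sigma,\tau\mid \sigma^4=1,\ \tau^2=\sigma^2,\ \tau\sigma=\sigma^{-1}\tau\ra
\end{equation}
was thought to be a counterexample in characteristic 2, until N. Barnea and Y. Ginosar \cite{BG}
found a strong solution for it. They deform in turn the algebra $kC_4$, its automorphism
$\sigma\mapsto\sigma^{-1}$, and a central element of the resulting skew polynomial ring.
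Ginosar \cite{Gi} extended this method to the generalized quaternion groups $Q_{2^n}$ over fields
containing $\mathbb{F}_{2^{n-2}}$, and A. Amsalem and Ginosar \cite{AG} treated its last step in general.

This note gives a simpler proof of the theorem of \cite{BG}. The deformation is defined as a subring of
an algebra that is visibly separable. No automorphism has to be deformed and no idempotent has to be
computed, and the specialization at $t=0$ is read off from four one-line identities.
The same proof removes the restriction on the field in \cite{Gi}.

\section{Preliminaries}\label{pre}
Throughout, $k$ is a field of characteristic 2, $R:=k[[t]]$, $F:=k((t))$, and $\bF$ is an algebraic
closure of $F$. A finite-dimensional $F$-algebra is {\it separable} if it becomes a direct sum of
matrix algebras over $\bF$.

A {\it deformation} of $kG$ is an algebra $[kG]_t=\Lambda\otimes_RF$, where $\Lambda$ is an
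$R$-algebra, free of finite rank as an $R$-module, with $\Lambda/t\Lambda\simeq kG$.
By Nakayama's lemma, lifts to $\Lambda$ of the elements of $G$ form an $R$-basis. In such a basis the
product takes the familiar form $g*h=gh+\sum_{i\geq1}\Psi_i(g,h)t^i$ with $\Psi_i(g,h)\in kG$.

\section{Sketch of the construction}
Let
$$V:=k[\xi,\zeta]/\la \xi^2+1,\ \zeta^2+1\ra\simeq k[C_2\times C_2].$$
In \S\ref{two} we write down two $R$-algebras that reduce to $V$ modulo $t$: a commutative algebra $A$,
and an algebra $B$ of $2\times2$ matrices. In \S\ref{glue} we show that the pairs in $A\oplus B$ whose
entries agree in $V$ define a deformation of $kQ_8$. Its simple components are found in \S\ref{sep},
which completes the proof of the following.

\begin{theorem}[Barnea and Ginosar]\label{main}
For every field $k$ of characteristic $2$, the algebra $kQ_8$ has a separable deformation with
$$[kQ_8]_t\otimes_F\bF\simeq\bF^{\,4}\oplus M_2(\bF).$$
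\end{theorem}

The generalized quaternion groups are treated separately in \S\ref{gen}.

Gluing two rings along a common quotient is a standard device, both in $K$-theory \cite[\S2]{M} and in
deformation theory \cite{Sch}. Our construction is an analogue, with $t$ in the role of $2$, of the
classical description of $\mathbb{Z}Q_8$ as $\mathbb{Z}[C_2\times C_2]$ glued to the Lipschitz
quaternions along $\mathbb{F}_2[C_2\times C_2]$. The idea of starting from the target algebra and
choosing generators in it that depend on $t$ appears in \cite{BPS}. The algebra $B$ is a matrix form of
a crossed product of the kind used in \cite{BG,Gi}, and those papers also add a small linear term to a
quadratic to make it separable, as we do in $A$. No result of these works is needed below.

\section{Two deformations of $k[C_2\times C_2]$}\label{two}

\subsection{}\label{A}
Let $A$ be the commutative $R$-algebra with generators $x,y$ and relations
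\begin{equation}\label{relA}
x^2=1+t^2x,\qquad y^2=1+tx+t^2y.
\end{equation}
It is obtained by adjoining successively a root of each of two monic quadratics, so it is $R$-free with
basis $1,x,y,xy$. We identify $A/tA$ with $V$ by $x\mapsto\xi$, $y\mapsto\zeta$.

\subsection{}\label{B}
The matrices
$$X:=\begin{pmatrix}0&1\\1&t\end{pmatrix},\qquad Y:=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
satisfy
\begin{equation}\label{relB}
X^2=1+tX,\qquad Y^2=1,\qquad YX=(X+t)Y.
\end{equation}
Hence the $R$-span $B$ of $1,X,Y,XY$ is a subalgebra of $M_2(R)$. In terms of matrix units,
$X+Y=tE_{22}$ and $1+XY=tE_{21}$. Together with $1$ and $Y$ these span $M_2(F)$. Thus $1,X,Y,XY$ is an
$R$-basis of $B$, and
\begin{equation}\label{BF}
B\otimes_RF=M_2(F).
\end{equation}
By (\ref{relB}), we may identify $B/tB$ with $V$ by $X\mapsto\xi$, $Y\mapsto\zeta$.

\section{A deformation of $kQ_8$}\label{glue}
Define the $R$-algebra
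$$\Lambda:=\{(a,b)\in A\oplus B\mid a\text{ and }b\text{ have the same image in }V\}.$$
Since $R$ is a principal ideal domain and
\begin{equation}\label{between}
tA\oplus tB\subseteq\Lambda\subseteq A\oplus B,
\end{equation}
the module $\Lambda$ is free of rank 8. It contains
$$u:=(x,X),\qquad v:=(y,Y),\qquad \eps:=(0,t),$$
and $\eps$ is central. These three elements generate $\Lambda$ as an $R$-algebra. Indeed, subtracting an
$R$-combination of $1,u,v,uv$ from any element of $\Lambda$, we can make its first entry zero.
What remains lies in $0\oplus tB$, which is spanned by $\eps,\eps u,\eps v,\eps uv$.

From (\ref{relA}) and (\ref{relB}) we get
\begin{equation}\label{four}
\begin{aligned}
u^2&=1+\eps u+t\cdot(tx,\,0),&\qquad vu&=(u+\eps)v,\\
v^2&=1+\eps u+t\cdot(x+ty,\,X),&\qquad \eps^2&=t\eps.
\end{aligned}
\end{equation}
Both $(tx,0)$ and $(x+ty,X)$ belong to $\Lambda$. Therefore, in $\Lambda/t\Lambda$,
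$$u^2=v^2=1+\eps u,\qquad vu=(u+\eps)v,\qquad \eps^2=0.$$
In this quotient $u^4=(1+\eps u)^2=1$ and $u(u+\eps)=1$. So $u+\eps=u^{-1}$ and $vu=u^{-1}v$.
All the relations (\ref{Q8}) hold, and we obtain a homomorphism of $k$-algebras
$$kQ_8\to\Lambda/t\Lambda,\qquad \sigma\mapsto u,\quad\tau\mapsto v.$$
It is onto, because its image contains $u$, $v$ and $\eps=u+u^{-1}$. Both sides have dimension 8, so it
is an isomorphism. Thus $[kQ_8]_t:=\Lambda\otimes_RF$ is a deformation of $kQ_8$.

\section{Separability of $[kQ_8]_t$}\label{sep}
Inverting $t$ in (\ref{between}) and using (\ref{BF}) gives
$$[kQ_8]_t=(A\otimes_RF)\oplus M_2(F).$$
The polynomial $x^2+t^2x+1$ has derivative $t^2\neq0$, so it has two distinct roots in $\bF$. For each
such root $c$, the same is true of $y^2+t^2y+1+tc$. By (\ref{relA}) and the Chinese remainder theorem,
\begin{equation}\label{AF}
A\otimes_R\bF\simeq\bF^{\,4}.
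\end{equation}
Hence $[kQ_8]_t\otimes_F\bF\simeq\bF^{\,4}\oplus M_2(\bF)$, and Theorem \ref{main} is proved.
The solution is strong, since $\C Q_8\simeq\C^4\oplus M_2(\C)$. \qed

\section{Generalized quaternion groups}\label{gen}
Let $m\geq2$ be a power of 2, and let
$$Q_{4m}=\la\sigma,\tau\mid\sigma^{2m}=1,\ \tau^2=\sigma^m,\ \tau\sigma=\sigma^{-1}\tau\ra.$$
The next statement was proved in \cite{Gi} under the assumption $\mathbb{F}_m\subseteq k$.

\begin{theorem}
For every field $k$ of characteristic $2$, the algebra $kQ_{4m}$ has a separable deformation with
$$[kQ_{4m}]_t\otimes_F\bF\simeq\bF^{\,4}\oplus M_2(\bF)^{m-1}.$$
\end{theorem}

\begin{proof}
We keep $A$, and build $B$ over the ring $S:=k[[s]]$, where $s^{m-1}=t$. This ring is $R$-free with
basis $1,s,\dots,s^{m-2}$. Put $X:=\left(\begin{smallmatrix}0&1\\1&s\end{smallmatrix}\right)$, so that
$X^2=sX+1$. Repeated squaring, as in \cite[Lemma 2.1]{Gi}, gives for $j=2,4,8,\dots$
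$$X^j=s^{j-1}X+\gamma_j^2,\qquad\text{where }\ \gamma_2:=1,\quad
\gamma_{2j}:=\gamma_j^2+s^{j-1}\in1+sS.$$
With $Y:=\gamma_m\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we therefore have
$$X^2=1+sX,\qquad Y^2=\gamma_m^2=X^m+tX,\qquad YX=(X+s)Y.$$
As in \S\ref{B}, the matrices $1,X,Y,XY$ form an $S$-basis of an algebra $B$ with $B/sB\simeq V$ and
$B\otimes_RF=M_2(k((s)))$.

Glue $A$ and $B$ along $A/tA\simeq V\simeq B/sB$. The resulting $R$-algebra $\Lambda$ satisfies
(\ref{between}), so it is free of rank $4+4(m-1)=4m$. It is generated by $u:=(x,X)$, $v:=(y,Y)$ and the
central element $\eps:=(0,s)$, since $0\oplus sB$ is spanned over $R$ by the products of $1,u,v,uv$
with $\eps,\dots,\eps^{m-1}$. By (\ref{relA}) we can write $x^m=1+t^2a$ with $a\in A$. In place of
(\ref{four}) we have
\begin{align*}
u^2&=1+\eps u+t\cdot(tx,\,0),& vu&=(u+\eps)v,\\
v^2&=u^m+t\cdot(x+ty+ta,\,X),& \eps^m&=t\eps.
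\end{align*}
In $\Lambda/t\Lambda$ these give $u^{-1}=u+\eps$ and
$$u^{2m}=(1+\eps u)^m=1,\qquad v^2=u^m,\qquad vu=u^{-1}v.$$
So $\sigma\mapsto u$, $\tau\mapsto v$ defines a surjection $kQ_{4m}\to\Lambda/t\Lambda$, which is an
isomorphism by dimension. Finally,
$$[kQ_{4m}]_t:=\Lambda\otimes_RF=(A\otimes_RF)\oplus M_2(k((s))).$$
The field extension $k((s))/F$ has odd degree $m-1$ and is therefore separable. Thus
$k((s))\otimes_F\bF\simeq\bF^{\,m-1}$, and (\ref{AF}) finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Amsalem and Y. Ginosar, {\it An inductive method for separable deformations},
Q. J. Math. {\bf 75} (2024), 749--755.

\bibitem{BG} N. Barnea and Y. Ginosar, {\it A separable deformation of the quaternion group algebra},
Proc. Amer. Math. Soc. {\bf 136} (2008), 2675--2681.

\bibitem{BPS} D. Bowman, D. Pulji\'c and A. Smoktunowicz, {\it A construction of deformations to general
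algebras}, arXiv:2305.03446.

\bibitem{DF} J.D. Donald and F.J. Flanigan, {\it A deformation-theoretic version of Maschke's theorem for
modular group algebras: the commutative case}, J. Algebra {\bf 29} (1974), 98--102.

\bibitem{ES} K. Erdmann and M. Schaps, {\it Deformation of tame blocks and related algebras}, in:
Quantum deformations of algebras and their representations, Israel Math. Conf. Proc. {\bf 7} (1993), 25--44.

\bibitem{GGS} M. Gerstenhaber, A. Giaquinto and M. Schaps, {\it The Donald-Flanigan problem for finite
reflection groups}, Lett. Math. Phys. {\bf 56} (2001), 41--72.

\bibitem{GS} M. Gerstenhaber and M. Schaps, {\it The modular version of Maschke's theorem for normal
abelian $p$-Sylows}, J. Pure Appl. Algebra {\bf 108} (1996), 257--264.

\bibitem{Gi} Y. Ginosar, {\it Separable deformations of the generalized quaternion group algebras},
arXiv:1902.04296.

\bibitem{M} J. Milnor, {\it Introduction to algebraic $K$-theory}, Ann. of Math. Studies {\bf 72},
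Princeton University Press, 1971.

\bibitem{S} M. Schaps, {\it A modular version of Maschke's theorem for groups with cyclic $p$-Sylow
subgroups}, J. Algebra {\bf 163} (1994), 623--635.

\bibitem{Sch} M. Schlessinger, {\it Functors of Artin rings}, Trans. Amer. Math. Soc. {\bf 130} (1968),
208--222.

\end{thebibliography}

\end{document}
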